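\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A Logarithmic Lower Bound for Local Routing\\ on Triangulated Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $T$ be a triangulation of $n$ vertices in the plane. Its spanning ratio is the largest factor by which the distance between two vertices in $T$ exceeds their Euclidean distance. Many triangulations with constant spanning ratio, including the Delaunay, greedy and minimum-weight triangulations, admit local routing algorithms that are $O(1)$-competitive. We consider whether this holds for all of them, and we show that for deterministic algorithms it does not. For every constant $\rho > \sqrt{2}$, every deterministic $k$-local routing algorithm has competitive ratio $\Omega(\log (n/k))$ on triangulations with spanning ratio at most $\rho$ and maximum degree at most 8, even if its memory is unlimited. Some point sets have no triangulation with spanning ratio below $1.43$, so the result covers every bound on the spanning ratio that can be guaranteed for all point sets. We also show that the lower bound holds for vertices in general position, and that it holds for Delaunay triangulations whose empty region is a sufficiently thin ellipse.
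\end{abstract}

\section{Introduction}
A network can contain short paths that its nodes are unable to find. In \emph{local routing}, a message has to travel from a source to a destination in a graph embedded in the plane, and each vertex that it visits knows only a small part of the graph around itself. The coordinates of the destination tell the message where it should end up, but they do not tell it which edges lead there. A routing algorithm is \emph{competitive} if, despite this, the message travels at most a constant times the length of a shortest path.

Triangulations are a standard setting for this problem. Chew~\cite{C86} gave a competitive algorithm for the $L_1$-Delaunay triangulation, and Bose and Morin~\cite{BM04a} gave one for the Euclidean Delaunay triangulation, where the ratio was later reduced to $3.56$~\cite{BBCDHS23}. Bose and Morin~\cite{BM04b} also showed how to route competitively on every triangulation with the \emph{diamond property}, which requires each edge to be the base of an empty isosceles triangle with a fixed base angle. This class includes the greedy and minimum-weight triangulations. All of these graphs are \emph{spanners}~\cite{C86,DJ89}: any two vertices are joined by a path whose length is at most a constant times their Euclidean distance. The smallest such constant is the \emph{spanning ratio} (see~\cite{BS13} for a survey).

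On arbitrary triangulations, Bose \emph{et al.}~\cite{BBCDFLMM02} proved that every deterministic algorithm has competitive ratio $\Omega(\sqrt{n})$. Their examples are obtained by stretching a lattice, and their spanning ratio grows with $n$. This leaves open the possibility that a constant spanning ratio is all that a triangulation needs. Bonichon \emph{et al.}~\cite{BBCPR17} raise the question of whether the short paths in a spanner can be constructed from local information, and they note that they have no general answer. The lower bounds that we know from the literature on triangulated spanners are all constants. For example, the Delaunay triangulation defined by equilateral triangles has spanning ratio 2, while local routing can be forced to travel $5/\sqrt{3}$ times the Euclidean distance~\cite{BFRV15}. For the $L_1$-Delaunay triangulation, the corresponding numbers are about $2.61$ and at least $2.70$~\cite{BBCPR17}.

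In this paper, we answer the question for deterministic routing on triangulations. We show that for every constant $\rho > \sqrt{2}$, an algorithm that sees $k$ hops ahead has competitive ratio $\Omega(\log(n/k))$ on triangulations with spanning ratio at most $\rho$, however much memory it uses (Theorem~\ref{theo:Main}). Hence, the diamond property in the result of Bose and Morin cannot be weakened to a bound on the spanning ratio, even for $k = n^{1-\varepsilon}$. The restriction to $\rho > \sqrt{2}$ is a mild one. Dumitrescu and Ghosh~\cite{DG16} found a point set on which every plane graph has spanning ratio at least $1.4308$, so any spanning ratio that is achievable on all point sets is large enough for our lower bound. We do not give a matching upper bound, and our proof does not apply to randomized algorithms.

The proof builds on an argument of Papadimitriou and Yannakakis~\cite{PY91} for robot navigation, which also underlies the lower bound of~\cite{BBCDFLMM02}. An adversary keeps placing an obstacle directly in front of the robot, and an averaging argument then finds a horizontal line that meets few obstacles. That argument obtains a large ratio from long and thin obstacles, which a spanner cannot contain, since vertices on opposite sides of such an obstacle are close in the plane and far apart in the graph. We use obstacles of a fixed shape and of $\Theta(\log(n/k))$ different sizes, and we allow small obstacles to sit on the boundary of large ones. The algorithm pays the same amount for each size. The main task is to show that \emph{every} pair of vertices, including those surrounded by obstacles of all sizes, remains connected by a short path. This requirement also distinguishes our result from the logarithmic lower bound of Bar-Eli \emph{et al.}~\cite{BBFY94} for navigating in a room with rectangular obstacles, where nearby points need not be joined by short paths.

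\section{Preliminaries}
\label{sec:Preliminaries}
A \emph{triangulation} is a plane straight-line graph whose bounded faces are triangles that together cover the convex hull of its vertices. We write $x(u)$ and $y(u)$ for the coordinates of a vertex $u$ and $|uv|$ for the Euclidean distance between $u$ and $v$. The length of a path is the sum of the Euclidean lengths of its edges. A graph has \emph{spanning ratio} at most $\rho$ if any two vertices $u$ and $v$ are joined by a path of length at most $\rho \cdot |uv|$. A \emph{Manhattan path} between $u$ and $v$ is a path of horizontal and vertical edges of total length $|x(u) - x(v)| + |y(u) - y(v)|$.

We use the routing model of~\cite{BFRV15}, without any limit on memory. The \emph{$k$-neighborhood} of a vertex consists of the vertices within $k$ hops of it, with their coordinates and the edges between them. A \emph{deterministic $k$-local routing algorithm} moves a message along edges from a source $s$ to a destination $t$. Each move is a function of the coordinates of $s$ and $t$, the sequence of vertices visited so far, and their $k$-neighborhoods. The algorithm is \emph{$c$-competitive} on a class of graphs if the message always arrives after traveling at most $c$ times the length of a shortest path from $s$ to $t$. If the message never arrives, we say that it travels an infinite distance.

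Our construction uses a subdivision of the integers in base 6. For integers $j \geq 0$ and $a$, we call the set
\[
  \{a \cdot 6^j,\; a \cdot 6^j + 1,\; \dots,\; (a+1) \cdot 6^j - 1\}
\]
a \emph{$j$-interval}. It is \emph{active} if $a \equiv 1 \pmod 6$. Throughout the paper, an \emph{interval} is a $j$-interval for some $j$. Any two intervals are nested or disjoint. Each $(j+1)$-interval is the \emph{parent} of six $j$-intervals, its \emph{children}, of which only the second is active. A positive integer $i$ is the first element of at most one active interval, since $i = (6b+1) \cdot 6^j$ determines $j$.

We fix an integer $h \geq 1$ and let $N = 6^h$. We call the elements of
\[
  C = \{0, \dots, N-1\} \qquad \text{and} \qquad R = \{-(h+1)N, \dots, (h+1)N - 1\}
\]
\emph{positions} and \emph{rows}, respectively. The number of rows is $m = 2(h+1)N$. Note that $C$ is an $h$-interval that is not active and that $R$ is a union of $h$-intervals.

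\section{Blocking Rows at Every Scale}
\label{sec:Patterns}
In this section, we describe the obstacles combinatorially and show that they are cheap to avoid when they are known in advance. The geometry is added in Section~\ref{sec:Triangulation}.

A \emph{pattern} assigns to each active $j$-interval $I \subseteq C$ a set $B(I) \subseteq R$ of \emph{blocked} rows. This set must be the union of at most three consecutive $j$-intervals, and it must not contain the first or the last row of $R$. We think of $I \times B(I)$ as an obstacle. For any interval $I \subseteq C$, the set of \emph{open} rows is
\[
  O(I) = R \setminus \bigcup \{ B(I') : I' \text{ is active and } I \subseteq I' \subseteq C \}.
\]
For a position $i$, we write $Y_i = O(\{i\})$. The following properties are immediate from the definition.
\begin{enumerate}
  \item[(P1)] If $I$ is a $j$-interval, then $O(I)$ is a union of $j$-intervals.
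  \item[(P2)] If $I_0, \dots, I_5$ are the children of $I$ from left to right, then $O(I_1) = O(I) \setminus B(I_1)$ and $O(I_l) = O(I)$ for $l \neq 1$.
  \item[(P3)] If $i \in I$, then $Y_i \subseteq O(I)$, with equality if $i$ is the first or the last element of $I$. In particular, $Y_0 = Y_{N-1} = R$.
\end{enumerate}

A \emph{track} from $(i,a)$ to $(i',b)$ is a sequence of rows $a = r_i, r_{i+1}, \dots, r_{i'} = b$ with $r_l \in Y_l$ for all $l$. Its \emph{cost} is $\sum_l |r_{l+1} - r_l|$. For an interval $I \subseteq C$ and a row $r \in O(I)$, let $c(I,r)$ be the minimum cost of a track from $(\min I, r)$ to $(\max I, r)$. Such a track exists by (P3) and the fact that no $Y_l$ is empty. We first bound the total cost of crossing an interval, summed over all of its open rows.

\begin{lemma}
  \label{lem:Crossing}
  For every pattern and every interval $I \subseteq C$, we have $\sum_{r \in O(I)} c(I,r) \leq |I|^2$.
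\end{lemma}
\begin{proof}
  We use induction on the size of $I$.

  \textbf{Base case:} If $|I| = 1$, every term of the sum is zero.

  \textbf{Induction step:} Let $I$ be a $(j+1)$-interval with children $I_0, \dots, I_5$ and let $d = 6^j$. For each $r \in O(I)$, we choose a row $r' \in O(I_1)$ in which to cross $I_1$ (see Figure~\ref{fig:Detour}). If $r \notin B(I_1)$, let $r' = r$. Otherwise, let $J$ be the $(j+1)$-interval that contains $r$. Since $|J| = 6d$, exactly one of $r - 3d$ and $r + 3d$ lies in $J$, and we let $r'$ be that row. By (P1), $J \subseteq O(I)$. Furthermore, $B(I_1)$ consists of at most $3d$ consecutive rows and contains $r$, so it does not contain $r'$. Hence $r' \in O(I_1)$ by (P2).

  \begin{figure}[ht]
    \centering
    \begin{tikzpicture}[scale=0.65]
      \fill[gray!45] (1,0) rectangle (2,3);
      \draw[gray] (0,0) grid (6,6);
      \draw[very thick] (0,1.4) -- (0.9,1.4) -- (0.9,4.4) -- (2.1,4.4) -- (2.1,1.4) -- (6,1.4);
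      \node[left] at (0,1.4) {$r$};
      \node[left] at (0,4.4) {$r'$};
      \node[right] at (6,3) {$J$};
      \foreach \i in {0,...,5} { \node[below] at (\i+0.5,0) {$I_{\i}$}; }
    \end{tikzpicture}
    \caption{Row $r$ avoids the gray obstacle by crossing $I_1$ in row $r'$. Smaller obstacles are not shown.}
    \label{fig:Detour}
  \end{figure}

  We concatenate cheapest tracks across the six children, using row $r'$ for $I_1$ and row $r$ for the others. This gives
  \[
    c(I,r) \leq \sum_{l \neq 1} c(I_l, r) + c(I_1, r') + 2\,|r - r'|.
  \]
  Now sum over all $r \in O(I)$. By (P2) and the induction hypothesis, the first term contributes at most $5d^2$. Each row of $O(I_1)$ occurs as $r'$ for at most two rows $r$, so the second term contributes at most $2d^2$. The last term equals $6d$ for at most $3d$ rows and is zero for all others. The total is at most $25 d^2 \leq |I|^2$.
\end{proof}

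Next, we turn this statement about an average row into one about every pair of endpoints.

\begin{lemma}
  \label{lem:Track}
  For every pattern, all positions $i < i'$, and all rows $a \in Y_i$ and $b \in Y_{i'}$, there is a track from $(i,a)$ to $(i',b)$ of cost at most $|a - b| + 13\,(i' - i - 1)$.
\end{lemma}
\begin{proof}
  Let $I_1, \dots, I_z$ be the maximal intervals contained in $\{i+1, \dots, i'-1\}$, from left to right. They partition this set, and by maximality the parent of each of them contains $i$ or $i'$. We call $I_p$ a \emph{left} interval if its parent contains $i$ and a \emph{right} interval otherwise.

  We claim that all left intervals precede all right intervals. Suppose that $I_p$ is a right interval and $p < p'$. The parent of $I_p$ contains $I_p$ and $i'$, so it properly contains $I_{p'}$, and therefore it contains the parent of $I_{p'}$. Thus the parent of $I_{p'}$ does not contain $i$, which proves the claim.

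  Let $g_p = a$ if $I_p$ is a left interval and $g_p = b$ otherwise. Suppose that $I_p$ is a $j$-interval with parent $P$, and let $J$ be the $(j+1)$-interval that contains $g_p$. By (P3), $g_p \in O(P)$, and so $J \subseteq O(P)$ by (P1). By (P2), at least three children of $J$ are contained in $O(I_p)$. Each child has $|I_p|$ rows, so Lemma~\ref{lem:Crossing} yields a row $e_p \in J \cap O(I_p)$ with
  \[
    c(I_p, e_p) \leq |I_p| \qquad \text{and} \qquad |e_p - g_p| \leq 6\,|I_p|.
  \]

  Our track starts at $(i,a)$, crosses each $I_p$ along a track of cost $c(I_p,e_p)$, and ends at $(i',b)$. Set $e_0 = g_0 = a$ and $e_{z+1} = g_{z+1} = b$. By the triangle inequality, its cost is
  \[
    \sum_{p=1}^{z} c(I_p, e_p) + \sum_{p=0}^{z} |e_{p+1} - e_p|
    \;\leq\; \sum_{p=0}^{z} |g_{p+1} - g_p| + 13 \sum_{p=1}^{z} |I_p|.
  \]
  By the claim, the first sum on the right equals $|a-b|$. The second equals $i' - i - 1$.
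\end{proof}

\section{From Patterns to Triangulations}
\label{sec:Triangulation}
In this section, we turn a pattern into a triangulation $T$. The construction has two further parameters: an integer $k \geq 1$, which is the locality of the routing algorithm, and a real number $\eta > 0$, which is the distance between consecutive rows.

Position $i$ is represented by a column of vertices on the line $x = i$, with one vertex for each row of $Y_i$. Between two such columns we insert many more. These hide $Y_i$ from a message on the line $x = i-1$, and they keep the degree small by changing one row at a time.

Let $q = k + m$ and $w = 4q$. We define sets of rows $Z_0, \dots, Z_{(N-1)w}$ such that $Z_{iw} = Y_i$ for every position $i$. We get from $Z_{(i-1)w}$ to $Z_{iw}$ in four phases of $q$ steps each:
\begin{enumerate}
  \item The set remains equal to $Y_{i-1}$.
  \item Each step adds the lowest row of $Y_i \setminus Y_{i-1}$ that is still missing, if there is one.
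  \item Each step removes the lowest row of $Y_{i-1} \setminus Y_i$ that is still present, if there is one.
  \item The set remains equal to $Y_i$.
\end{enumerate}
Since $q \geq m$, the second phase ends with $Y_{i-1} \cup Y_i$ and the third phase ends with $Y_i$.

\emph{Column} $l$ of $T$ consists of the vertices $(l/w, \eta r)$ with $r \in Z_l$. We join consecutive vertices in each column by a vertical edge, and we join two vertices in the same row and in adjacent columns by a horizontal edge. Every $Z_l$ contains the first and the last row of $R$, so these edges partition the convex hull into rectangles. Adjacent columns differ in at most one row. Hence, apart from its corners, each rectangle has at most one vertex on its boundary, and this vertex lies on a vertical side. If there is such a vertex, we join it to the two corners of the opposite side. Otherwise, we add the diagonal from the lower left to the upper right corner (see Figure~\ref{fig:Faces}). This completes the triangulation $T$.

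\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=0.8]
    \draw (0,0) rectangle (1.2,2.6);
    \draw[dashed] (0,0) -- (1.2,2.6);
    \draw (3,0) rectangle (4.2,2.6);
    \draw[dashed] (3,0) -- (4.2,0.9) -- (3,2.6);
    \draw (6,0) rectangle (7.2,2.6);
    \draw[dashed] (7.2,0) -- (6,1.7) -- (7.2,2.6);
    \foreach \x in {0,1.2,3,4.2,6,7.2} { \fill (\x,0) circle (2pt); \fill (\x,2.6) circle (2pt); }
    \fill (4.2,0.9) circle (2pt);
    \fill (6,1.7) circle (2pt);
    \node at (0.6,-0.55) {(a)};
    \node at (3.6,-0.55) {(b)};
    \node at (6.6,-0.55) {(c)};
  \end{tikzpicture}
  \caption{Triangulating a rectangle between adjacent columns: (a) no row changes, (b) a row is added, (c) a row is removed.}
  \label{fig:Faces}
\end{figure}

\begin{lemma}
  \label{lem:Size}
  For every pattern, $T$ has maximum degree at most 8 and at most $2^{10h+5} k$ vertices.
\end{lemma}
\begin{proof}
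  A vertex has at most two neighbors in its own column. If it has a horizontal edge to an adjacent column, it has at most one further edge to that column in each of the two rectangles along this edge. Otherwise, it has exactly two edges to that column. Thus its degree is at most $2 + 3 + 3$.

  There are at most $Nw$ columns with at most $m$ vertices each. Since $w = 4(k+m) \leq 8km$ and $h + 1 \leq 2^h$, the number of vertices is at most $8 k m^2 N = 32 k (h+1)^2 N^3 \leq 32 k \cdot 864^h \leq 2^{10h+5} k$.
\end{proof}

We proceed by bounding the spanning ratio. The paths that we construct use only horizontal and vertical edges.

\begin{lemma}
  \label{lem:Spanner}
  For every pattern, $T$ has spanning ratio at most $\sqrt{2} + 39\eta$.
\end{lemma}
\begin{proof}
  Let $u$ be the vertex in column $l$ and row $a$, and let $v$ be the vertex in column $l' \geq l$ and row $b$. We write $\Delta_x = x(v) - x(u)$ and $\Delta_y = \eta\,|a - b|$.

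  Suppose first that $Z_l \subseteq \dots \subseteq Z_{l^*} \supseteq \dots \supseteq Z_{l'}$ for some $l^*$ with $l \leq l^* \leq l'$. Then we can follow row $a$ to column $l^*$, move vertically to row $b$, and follow row $b$ to $v$. This is a Manhattan path. Such a column $l^*$ exists in the following two situations:
  \begin{enumerate}
    \item[(i)] Both $x(u)$ and $x(v)$ lie in $[i-1,i]$ for some integer $i$. Between these two lines, all additions precede all removals.
    \item[(ii)] $\Delta_x \leq 1/2$. Rows are added and removed only in the ranges $i - 3/4 \leq x \leq i - 1/4$, which are $1/2$ apart. So all changes between $u$ and $v$ belong to a single such range.
  \end{enumerate}
  In both situations, there is a path of length $\Delta_x + \Delta_y \leq \sqrt{2}\,|uv|$.

  Now assume that neither (i) nor (ii) holds. Let $i = \lceil x(u) \rceil$ and $i' = \lfloor x(v) \rfloor$. Since (i) fails, $i \leq i'$. By construction, $a \in Y_{i_0}$ for some position $i_0 \in \{i-1, i\}$ and $b \in Y_{i_1}$ for some position $i_1 \in \{i', i'+1\}$. We claim that there are rows $r_i \in Y_i, \dots, r_{i'} \in Y_{i'}$ such that
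  \[
    |a - r_i| + \sum_{p=i}^{i'-1} |r_{p+1} - r_p| + |r_{i'} - b| \;\leq\; |a-b| + 13\,(i' - i + 1).
  \]
  If $i_0 = i_1$, then both equal $i = i'$ and we take $r_i = a$. Otherwise, we apply Lemma~\ref{lem:Track} to $(i_0,a)$ and $(i_1,b)$ and take the rows of the resulting track at positions $i, \dots, i'$. The left-hand side is then the cost of this track, and $i_1 - i_0 - 1 \leq i' - i + 1$.

  Consider the sequence of vertices $u, (i, \eta r_i), \dots, (i', \eta r_{i'}), v$. Their $x$-coordinates are non-decreasing and any two consecutive ones satisfy (i), so we can connect them by Manhattan paths. Since (ii) fails, $i' - i + 1 \leq \Delta_x + 1 \leq 3\Delta_x$. Hence, the total length is at most
  \[
    \Delta_x + \Delta_y + 39\,\eta\,\Delta_x \;\leq\; (\sqrt{2} + 39\eta) \cdot |uv|. \qedhere
  \]
\end{proof}

\section{Lower Bound on Local Routing}
\label{sec:LowerBound}
Lemmas~\ref{lem:Size} and~\ref{lem:Spanner} hold for every pattern. This leaves us free to choose the pattern while the routing algorithm is running.

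\begin{theorem}
  \label{theo:Main}
  Let $\rho > \sqrt{2}$ and let $k, h \geq 1$ be integers. For every deterministic $k$-local routing algorithm, there is a triangulation with at most $2^{10h+5} k$ vertices, maximum degree at most 8, and spanning ratio at most $\rho$, with two vertices $s$ and $t$ such that a message routed from $s$ to $t$ travels a distance of at least
  \[
    \frac{\rho - \sqrt{2}}{234} \cdot h \cdot |st|.
  \]
  In particular, for constant $\rho$, the algorithm has competitive ratio $\Omega(\log(n/k))$ on such triangulations with at most $n$ vertices.
\end{theorem}
\begin{proof}
  Let $\eta = (\rho - \sqrt{2})/39$, $s = (0,0)$, and $t = (N-1, 0)$. By (P3), $s$ and $t$ are vertices of $T$ for every pattern. By Lemmas~\ref{lem:Size} and~\ref{lem:Spanner}, $T$ always has the required size, degree and spanning ratio. We choose the pattern in stages $i = 1, \dots, N-1$ and maintain the following invariant:

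  \begin{quote}
    \textbf{Invariant} At the start of stage $i$, the set $B(I)$ has been chosen for exactly those active intervals $I \subseteq C$ with $\min I < i$.
  \end{quote}

  The invariant holds at the start of stage 1, since no active interval contains 0. Consider stage $i$. By the invariant, $Y_0, \dots, Y_{i-1}$ are fixed. The set of rows does not change during the first phase, so the part of $T$ in columns $0, \dots, (i-1)w + q$ is fixed as well. Every edge joins vertices in the same column or in adjacent columns, and $q > k$. Therefore, the $k$-neighborhood of a vertex with $x$-coordinate at most $i-1$ does not depend on the remaining choices, and the message cannot pass the line $x = i-1$ without visiting a vertex on it. It follows that the route of the message up to its first visit to this line is the same for every completion of the pattern.

  If the message never reaches this line, it never reaches $t$, and any completion proves the theorem. Otherwise, let $r$ be the row in which it first arrives there. If no active interval starts at $i$, there is nothing to choose in this stage. So let $I$ be the unique active interval with $\min I = i$, and suppose that it is a $j$-interval. Note that $j < h$ and $I \subseteq C$. We consider two cases: (a) $|r| > hN$ and (b) $|r| \leq hN$.

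  \textbf{Case (a):} The message has already traveled more than $\eta h N$. We let $B(I)$ and all remaining sets be empty, and we stop.

  \textbf{Case (b):} We let $B(I)$ be the union of the $j$-interval that contains $r$ and the two adjacent $j$-intervals. Each of these rows has absolute value at most $hN + 2 \cdot 6^j \leq hN + N/3$. As $N \geq 6$, they lie strictly between the first and the last row of $R$, so this choice is allowed. The set $B(I)$ contains every row that differs from $r$ by at most $6^j$, and it is disjoint from $Y_i$. Hence, the message travels at least $\eta \cdot 6^j$ between its first visit to the line $x = i-1$ and its first visit to the line $x = i$.

  Suppose that Case (a) never occurs. The parts of the route that we counted in different stages do not overlap. For each $j \in \{0, \dots, h-1\}$, there are $6^{h-j-1}$ active $j$-intervals in $C$. Thus the message travels at least
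  \[
    \sum_{j=0}^{h-1} 6^{h-j-1} \cdot \eta \cdot 6^j = \frac{\eta h N}{6}.
  \]
  The same bound holds if Case (a) does occur. Since $|st| < N$ and $\eta/6 = (\rho - \sqrt{2})/234$, this proves the first statement.

  For the second statement, let $n \geq 2^{15} k$ and take $h = \lfloor (\log_2(n/k) - 5)/10 \rfloor$. The shortest path from $s$ to $t$ has length at most $\rho \cdot |st|$, so the competitive ratio is at least $(\rho - \sqrt{2})\,h/(234\rho) = \Omega(\log(n/k))$.
\end{proof}

The proof uses very little about the locality of the algorithm. It remains valid if the algorithm is told $h$ and $\rho$, and if at each vertex it is also shown the entire triangulation to the left of that vertex.

\subsection{Lower Bound in General Position}
Our triangulations have many collinear vertices. Since results on routing often assume that no three vertices are collinear, we show that this assumption does not help.

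\begin{corollary}
  Theorem~\ref{theo:Main}, with 234 replaced by 250, holds for triangulations in which no three vertices are collinear.
\end{corollary}
\begin{proof}
  Let $\eta = (\rho - \sqrt{2})/40$. For every pattern, the vertices of $T$ belong to the grid of points $(l/w, \eta r)$ with $0 \leq l \leq (N-1)w$ and $r \in R$, and they include all points on the boundary of this grid. We perturb the grid once, before choosing the pattern, such that its boundary points are in strictly convex position and no three of its points are collinear.

  There are finitely many patterns and none of their triangles is degenerate. Hence, if the perturbation is small enough, each of the graphs $T$ remains a triangulation, and all distances change by a factor arbitrarily close to 1. Since $\sqrt{2} + 39\eta < \rho$, the spanning ratio remains at most $\rho$. The coordinates of a grid point do not depend on the pattern, so they give the algorithm no information about later stages. The proof of Theorem~\ref{theo:Main} therefore applies with columns in place of vertical lines. It yields a route whose length before the perturbation is at least $(\rho - \sqrt{2})\,hN/240$, which gives the claimed bound for a small enough perturbation.
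\end{proof}

\subsection{Lower Bound on Delaunay Triangulations Defined by Ellipses}
For $\mu \geq 1$, let $E_\mu$ be the ellipse $\mu^2 x^2 + y^2 \leq 1$. We call a triangulation \emph{$E_\mu$-Delaunay} if each of its triangles is inscribed in a scaled and translated copy of $E_\mu$ that has no vertex in its interior. Further vertices on the boundary of the copy are allowed. Delaunay triangulations defined by a convex shape have the diamond property, with a base angle that depends on the shape~\cite{BCCS10}. Hence, the algorithm of~\cite{BM04b} is competitive on them, with a ratio that depends on the shape. We show that this dependence cannot be replaced by a dependence on the spanning ratio.

\begin{theorem}
  For all constants $\rho > \sqrt{2}$ and $k \geq 1$, every deterministic $k$-local routing algorithm has competitive ratio $\Omega(\log \mu)$ on $E_\mu$-Delaunay triangulations with spanning ratio at most $\rho$.
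\end{theorem}
\begin{proof}
  We show that the triangulation $T$ of Theorem~\ref{theo:Main} is $E_\mu$-Delaunay whenever $\mu \geq \eta m w$. Since $\eta m w \leq 8 \eta k m^2 \leq 32 \eta k \cdot 144^h$, we can then take $h = \Omega(\log \mu)$.

  We stretch the plane horizontally by a factor $\mu$, which turns the copies of $E_\mu$ into disks. Adjacent columns are now at distance $W = \mu/w \geq \eta m$, which exceeds the height of $T$. Every triangle of $T$ has a vertical edge $uv$ in one column and its third vertex $z$ in an adjacent column. Let $D$ be its circumscribed disk, and let $z'$ be the reflection of $z$ in the horizontal line through the midpoint of $uv$. This line passes through the center of $D$. Thus $D$ meets the lines of the two columns in the segments $uv$ and $zz'$.

  The edge $uv$ has no vertex in its interior. Consider the rectangle that contains the triangle (see Figure~\ref{fig:Faces}). If $uv$ is a full side of this rectangle, then $zz'$ is either the opposite side, which has no additional vertex, or it is a part of the opposite side that ends at the only additional vertex $z$. If $uv$ is not a full side, then $zz'$ is a horizontal translate of $uv$ and lies on the side without an additional vertex. In each case, no vertex lies strictly between $z$ and $z'$.

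  It remains to show that $D$ reaches no other column. Let $\alpha = |uv|/2$ and $\beta = |zz'|/2$. Both are less than $W/2$. The center of $D$ lies at horizontal distance $d = (W^2 + \beta^2 - \alpha^2)/(2W)$ from $uv$ in the direction of $z$, and $0 < d < W$. The radius of $D$ is at most $d + \alpha$ and at most $(W - d) + \beta$. Hence $D$ extends less than $W/2$ beyond each of the two columns, and its interior contains no vertex.
\end{proof}

\section{Conclusion}
We showed that a constant spanning ratio does not suffice for competitive deterministic routing on triangulations. For every constant $\rho > \sqrt{2}$, a $k$-local algorithm can be forced to travel $\Omega(\log(n/k))$ times the length of the shortest path on a triangulation of bounded degree and spanning ratio at most $\rho$. Positive results must therefore use more about the triangulation than its spanning ratio, as those based on the diamond property do.

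Several questions remain. The first is to determine the optimal competitive ratio on triangulations with constant spanning ratio. In particular, is there a deterministic algorithm that is $O(\log n)$-competitive on all of them?

The second concerns randomization. Our adversary needs to know the row in which the message arrives, and Lemma~\ref{lem:Crossing} shows that for a fixed pattern, a random row is cheap on average. A lower bound for randomized algorithms would seem to require a different construction, and we do not know whether they can be $O(1)$-competitive.

Finally, our paths use only horizontal and vertical edges, which is the source of the constant $\sqrt{2}$. Some triangulations, such as the equilateral grid, have a smaller spanning ratio. It would be interesting to know whether the lower bound extends to values of $\rho$ below $\sqrt{2}$.

\end{document}
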